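\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\renewcommand\thesection{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\given}{\,|\,}
\newcommand{\T}{\top}
\newcommand{\ii}{\mathrm{i}}

\title{\textbf{A Short Proof of Fixed-Domain Asymptotic Normality Under Vecchia's Approximation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Tang and Banerjee gave two conditions, each sufficient for asymptotic normality of the Vecchia estimate of the Mat\'ern microergodic parameter. Their proof goes through the equivalence of Gaussian measures on sequence space. We give a proof of a few lines, based on the Cauchy--Schwarz inequality and the classical central limit theorem: under either condition, the standardized Vecchia residuals are a square-summable perturbation of the true innovations. A second elementary argument covers designs that change with the sample size, under a weaker hypothesis. We also show that their application to the line is false as stated, and we prove a corrected version.
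\end{abstract}

\section{Introduction}

A standard model for spatial measurements on a bounded region $\mathcal D\subset\mathbb R^d$ is a centered Gaussian process $y(s)$ with Mat\'ern covariance function $K_\theta$ \citep{Stein99}. Here $\theta=\{\sigma^2,\phi,\nu\}$ collects the variance, the decay and the smoothness, and
\begin{equation}\label{eq:matern}
K_\theta(h)=\int_{\mathbb R^d}e^{\ii u^\T h}f(u)\,du,\qquad
f(u)=c_{\nu,d}\,\frac{\sigma^2\phi^{2\nu}}{(\phi^2+\|u\|^2)^{\nu+d/2}},
\end{equation}
with $c_{\nu,d}$ chosen so that $K_\theta(0)=\sigma^2$. Let $y_i=y(s_i)$ be observed at distinct locations $s_1,\ldots,s_n\in\mathcal D$, and put $y_{(i)}=(y_1,\ldots,y_i)$. To avoid the cubic cost of the exact likelihood, \citet{Vecchia88} proposed
\begin{equation}\label{eq:vecchia}
\tilde p(y_{(n)}\given\theta)=p(y_1\given\theta)\prod_{i=2}^n p(y_i\given S_{(i-1)};\theta),
\end{equation}
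in which each conditioning vector $S_{(i-1)}$ keeps only some entries of $y_{(i-1)}$.

For $d\le3$, dense sampling of $\mathcal D$ identifies the product $\sigma^2\phi^{2\nu}$ but neither factor \citep{Zhang04}. The exact maximum likelihood estimate of this product is asymptotically normal even when $\phi$ is fixed at a wrong value \citep{DZM09,WL11}. Building on \citet[Section~10.5.3]{Zhang12}, \citet{ZTB24}, henceforth ZTB, obtained the same limit from \eqref{eq:vecchia} under either of two conditions on the prediction errors. This is their main result, Theorem~1 (we follow the numbering of the arXiv version). Other work treats particular conditioning schemes. \citet{BL20} study a fixed number of neighbors on the line. \citet{KSGK24} study maximin ordering for processes conditioned at the boundary.

The proof in ZTB is the only one we know. It constructs the Vecchia law of an infinite sequence, and shows that it is equivalent to the true law by the Gaussian dichotomy and a criterion in \citet[Section~VII.6]{Sh96}. Convergence of the likelihood ratio and integrability of its logarithm then control the fluctuations of the estimate, and a separate lemma controls the mean. The second condition needs a parallel argument, together with the equivalence of two Mat\'ern measures. We use none of these results. We compare each Vecchia residual directly with the corresponding innovation, and we observe that the second condition implies the first.

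The article is organized as follows. Section~\ref{sec:est} gives the short proof. Section~\ref{sec:array} extends the theorem to designs that change with $n$, which the original proof does not cover. Section~\ref{sec:line} explains why Theorem~2 of ZTB, on the line, cannot be proved as stated, and supplies a replacement. The proof of the main theorem does not depend on that section.

\section{Infill Asymptotics for the Vecchia Estimator}

\subsection{Microergodic parameters}

Fix $\nu$. Let $(\sigma_0^2,\phi_0)$ be the true parameters and $\phi_1$ a working value of the decay, and define $\sigma_1^2$ by $\sigma_1^2\phi_1^{2\nu}=\sigma_0^2\phi_0^{2\nu}$. For $j=0,1$, let $P_j$, $E_j$ and $f_j$ be the law, expectation and spectral density under $(\sigma_j^2,\phi_j)$. Positive constants $c$ and $C$ may depend on these parameters and on $\mathcal D$, but not on $n$, the locations or the conditioning sets.

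For a finite linear combination $L=\sum_l a_l\,y(s_l)$, put $F_L(u)=\sum_l a_le^{\ii u^\T s_l}$. By \eqref{eq:matern},
\begin{equation}\label{eq:ratio}
E_j|L|^2=\int|F_L|^2f_j
\qquad\text{and}\qquad
\frac{f_1(u)}{f_0(u)}=\left(\frac{\phi_0^2+\|u\|^2}{\phi_1^2+\|u\|^2}\right)^{\nu+d/2}.
\end{equation}
The ratio is bounded away from zero, so
\begin{equation}\label{eq:compare}
E_0|L|^2\le C\,E_1|L|^2 .
\end{equation}
This is the only property of the Mat\'ern family needed for Theorem~\ref{thm:main}.

\subsection{Parameter estimation}\label{sec:est}

Let $\hat\sigma^2_{n}$ maximize \eqref{eq:vecchia} over $\sigma^2$ with $\phi=\phi_1$. With $y_{(0)}$ and $S_{(0)}$ empty, the exact and Vecchia prediction errors and their variances are
\[
e_{i,j}=y_i-E_j(y_i\given y_{(i-1)}),\quad v_{i,j}=E_je_{i,j}^2,\qquad
\tilde e_{i,1}=y_i-E_1(y_i\given S_{(i-1)}),\quad \tilde v_i=E_1\tilde e_{i,1}^2 .
\]
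We abbreviate
\[
b_i=\tilde e_{i,1}-e_{i,0},\qquad r_i=v_{i,0}/\tilde v_i,\qquad
z_i=e_{i,0}/\sqrt{v_{i,0}},\qquad \tilde z_i=\tilde e_{i,1}/\sqrt{\tilde v_i}.
\]
Under $P_0$, the innovations $z_i$ are independent standard normal variables.

Call the design \emph{sequential} if $s_i$ and $S_{(i-1)}$ do not depend on $n$. This is the setting of the proof in ZTB, which works with a single infinite sequence of observations.

\begin{theorem}[ZTB, Theorem~1]\label{thm:main}
For a sequential design in any dimension, suppose that
\begin{equation}\label{eq:A}
\sum_{i=1}^n\frac{E_0b_i^2}{\tilde v_i}=\mathcal O(1)\quad\text{and}\quad\sum_{i=1}^n(r_i-1)^2=\mathcal O(1),
\end{equation}
or that
\begin{equation}\label{eq:B}
\sum_{i=1}^n\frac{E_1b_i^2}{v_{i,0}}=\mathcal O(1)\quad\text{and}\quad\sum_{i=1}^n(r_i^{-1}-1)^2=\mathcal O(1).
\end{equation}
Then, under $P_0$,
\begin{equation}\label{eq:clt}
\sqrt n\,(\hat\sigma_n^2\phi_1^{2\nu}-\sigma_0^2\phi_0^{2\nu})\overset{\mathcal L}{\longrightarrow}N\big(0,2(\sigma_0^2\phi_0^{2\nu})^2\big).
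\end{equation}
\end{theorem}

\begin{proof}
Replacing $\sigma_1^2$ by $t\sigma_1^2$ leaves the conditional means in \eqref{eq:vecchia} unchanged and multiplies the conditional variances by $t$. Up to a constant, $-2\log\tilde p$ is therefore $n\log t+t^{-1}\sum_i\tilde z_i^2$. Hence $\hat\sigma_n^2/\sigma_1^2=n^{-1}\sum_i\tilde z_i^2$, and
\begin{equation}\label{eq:split}
\sqrt n\Big(\frac{\hat\sigma_n^2}{\sigma_1^2}-1\Big)=\frac1{\sqrt n}\sum_{i=1}^n(z_i^2-1)+\frac{R_n}{\sqrt n},
\qquad R_n=\sum_{i=1}^n(\tilde z_i^2-z_i^2).
\end{equation}
The first term tends in law to $N(0,2)$, so it suffices to show that $E_0|R_n|=o(\sqrt n)$.

Since $e_{i,0}$ is the error of the best predictor under $P_0$, inequality \eqref{eq:compare} gives
\begin{equation}\label{eq:r}
r_i\le E_0\tilde e_{i,1}^2/\tilde v_i\le C .
\end{equation}
Now $E_0b_i^2/\tilde v_i\le Cr_i\,E_1b_i^2/v_{i,0}$ and $|r_i-1|=r_i|r_i^{-1}-1|$. Thus \eqref{eq:B} implies \eqref{eq:A}, and we may assume \eqref{eq:A}.

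Put $\alpha_i=\{E_0(\tilde z_i-z_i)^2\}^{1/2}$. Because
\[
\tilde z_i-z_i=(\sqrt{r_i}-1)z_i+b_i/\sqrt{\tilde v_i}\qquad\text{and}\qquad|\sqrt{r_i}-1|\le|r_i-1|,
\]
condition \eqref{eq:A} gives $\sum_{i\ge1}\alpha_i^2<\infty$. Write $\tilde z_i^2-z_i^2=(\tilde z_i-z_i)^2+2z_i(\tilde z_i-z_i)$. For any fixed $M$, two applications of the Cauchy--Schwarz inequality yield
\[
E_0|R_n|\le\sum_{i=1}^n(\alpha_i^2+2\alpha_i)
\le\sum_{i\ge1}\alpha_i^2+2\sum_{i\le M}\alpha_i+2\sqrt n\,\Big(\sum_{i>M}\alpha_i^2\Big)^{1/2}.
\]
Divide by $\sqrt n$, let $n\to\infty$, and then let $M\to\infty$.
\end{proof}

The decomposition \eqref{eq:split} is the usual starting point \citep{DZM09,ZTB24}, and ZTB also split a sum at $M$ in their Lemma~2, where they bound $E_0R_n$. The saving comes from applying that step to $\alpha_i$. It then bounds $E_0|R_n|$, and no fluctuation term is left to control.

\subsection{Designs that change with the sample size}\label{sec:array}

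ZTB also apply their theorem to the grids $\{i/n\}$, which are not sequential. We therefore prove it for arbitrary designs as well. Here we take $d\le3$, the range in which the equivalence of $P_0$ and $P_1$ assumed by ZTB holds. For $n\ge3$, let $\eta_n$ be $1$, $\log n$ or $n^{1/3}$ according as $d$ is $1$, $2$ or $3$. In each case $\eta_n=o(\sqrt n)$.

\begin{theorem}\label{thm:array}
Let $d\le3$, and let the locations and conditioning sets depend on $n$ in any way. Put $\Delta_n=\sum_{i=1}^nE_0b_i^2/\tilde v_i$. Then
\[
E_0|R_n|\le C(\Delta_n+\eta_n).
\]
Hence \eqref{eq:clt} holds if $\Delta_n=o(\sqrt n)$, and in particular under \eqref{eq:A} or \eqref{eq:B}.
\end{theorem}

So for $d\le3$ the second half of each condition is unnecessary, and the first half can be weakened from $\mathcal O(1)$ to $o(\sqrt n)$.

The proof uses one lemma. Put $Q(L)=\int|F_L|^2|f_1-f_0|$. By \eqref{eq:ratio}, $|f_1-f_0|\le Cf_j/(1+\|u\|^2)$ for $j=0,1$. In particular,
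\begin{equation}\label{eq:Q}
|E_1L^2-E_0L^2|\le Q(L)\le C\,E_0L^2
\end{equation}
for real $L$. The cutoff argument below is classical in the study of Gaussian measures \citep{SY73,IR78}; see \citet{Cas26} for a recent use of such pointwise bounds. Separating low from high frequencies is also the strategy of \citet{WL11}.

\begin{lemma}\label{lem:bessel}
Let $L_1,\ldots,L_n$ be real finite linear combinations of values of $y$ in $\mathcal D$. Let $\lambda$ be the largest eigenvalue of their covariance matrix under $P_j$. Then
\begin{equation}\label{eq:bessel}
H(u):=f_j(u)\sum_{i=1}^n|F_{L_i}(u)|^2\le C\lambda\qquad\text{for all }u\in\mathbb R^d .
\end{equation}
If the $L_i$ are orthonormal under $P_j$ and $d\le3$, then $\sum_iQ(L_i)\le C\eta_n$.
\end{lemma}

\begin{proof}
Take a smooth compactly supported function equal to $1$ on $\mathcal D$, and write it as $s\mapsto\int g(w)e^{\ii w^\T s}dw$ with $g$ rapidly decreasing. For any complex combination $L$ of values in $\mathcal D$, we then have $F_L(u)=\int g(w)F_L(u+w)\,dw$. By the Cauchy--Schwarz inequality and the bound $f_j(u)/f_j(u+w)\le C(1+\|w\|^2)^{\nu+d/2}$,
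\[
f_j(u)|F_L(u)|^2\le E_j|L|^2\int|g(w)|^2\frac{f_j(u)}{f_j(u+w)}\,dw\le C\,E_j|L|^2 .
\]
Fix $u$, let $T=\sum_i|F_{L_i}(u)|^2$, and take $L=\sum_i\overline{F_{L_i}(u)}\,L_i$. Then $F_L(u)=T$ and $E_j|L|^2\le\lambda T$, which proves \eqref{eq:bessel}.

In the orthonormal case, $H\le C$ and $\int H=n$. Therefore
\[
\sum_{i=1}^nQ(L_i)\le C\int\frac{H(u)\,du}{1+\|u\|^2}
\le C\int_{\|u\|\le n^{1/d}}\frac{du}{1+\|u\|^2}+Cn^{1-2/d}\le C\eta_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:array}]
The identity \eqref{eq:split}, the bound \eqref{eq:r} and the implication from \eqref{eq:B} to \eqref{eq:A} hold for every design. Expand
\[
\tilde z_i^2-z_i^2=(r_i-1)z_i^2+b_i^2/\tilde v_i+2e_{i,0}b_i/\tilde v_i .
\]
The variable $b_i$ is a function of $y_{(i-1)}$, and under $P_0$ the error $e_{i,0}$ is centered and independent of $y_{(i-1)}$. The terms $e_{i,0}b_i/\tilde v_i$ are thus orthogonal, with second moments $r_iE_0b_i^2/\tilde v_i$. By \eqref{eq:r},
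\[
E_0|R_n|\le\sum_{i=1}^n|r_i-1|+\Delta_n+C\sqrt{\Delta_n}.
\]
The same independence gives $E_0\tilde e_{i,1}^2=v_{i,0}+E_0b_i^2$, while $E_1\tilde e_{i,1}^2=\tilde v_i$. So by \eqref{eq:Q},
\[
|v_{i,0}+E_0b_i^2-\tilde v_i|\le Q(\tilde e_{i,1})\le2Q(e_{i,0})+2Q(b_i)\le2v_{i,0}Q(z_i)+C\,E_0b_i^2 .
\]
Dividing by $\tilde v_i$ gives $|r_i-1|\le C\{Q(z_i)+E_0b_i^2/\tilde v_i\}$. Lemma~\ref{lem:bessel} now shows that $\sum_i|r_i-1|\le C(\eta_n+\Delta_n)$. Finally, $\sqrt{\Delta_n}\le\Delta_n+\eta_n$.
\end{proof}

\section{Infill Asymptotics for the Vecchia Estimator on the Line}\label{sec:line}

Let $\mathcal D=[0,1]$, $\delta=1/n$ and $s_i=i\delta$ for $1\le i\le n$; adding the location $0$ changes nothing below. Let $S_{(i-1)}$ consist of the $\min(k,i-1)$ observations immediately before $y_i$. Theorem~2 of ZTB assumes that
\begin{equation}\label{eq:assump}
\sum_{i=1}^nE_1(e_{i,1}-e_{i,0})^2/v_{i,1}=\mathcal O(1).
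\end{equation}
It asserts that \eqref{eq:B} and \eqref{eq:clt} then hold for $k=n^\epsilon$, for all $\nu>0$ and all $\epsilon\in(0,1)$. We prove the following instead.

\begin{theorem}\label{thm:line}
In this setting, \eqref{eq:assump} always holds. Moreover:
\begin{enumerate}
\item[(a)] For every $\nu>0$, the limit \eqref{eq:clt} holds if $k/(\sqrt n\log n)\to\infty$.
\item[(b)] If $\nu<1/4$, there is $\epsilon_0>0$ such that, for $k=\lfloor n^\epsilon\rfloor$ with $0<\epsilon<\epsilon_0$,
\[
\sqrt n\,|\hat\sigma_n^2\phi_1^{2\nu}-\sigma_0^2\phi_0^{2\nu}|\longrightarrow\infty\quad\text{in $P_0$-probability.}
\]
\end{enumerate}
\end{theorem}

Part (a) gives the limit claimed by ZTB for all $\epsilon>1/2$, with no assumption. Part (b) extends to growing $k$ the slow convergence that \citet{BL20} found for fixed $k$. In the situation of (b), \eqref{eq:clt} fails, and so does \eqref{eq:B} by Theorem~\ref{thm:array}. Both conclusions of Theorem~2 of ZTB are therefore false in the stated generality. The gap lies in the proof of their Proposition~1, which needs $\sum_mm^\kappa|c_m|$ to be bounded uniformly in $\delta$, where the $c_m$ are the Fourier coefficients of the sampled spectral density. But $c_m=K_\theta(m\delta)/2\pi$, so this sum has order $\delta^{-\kappa-1}$.

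We first bound $\Delta_n$ in terms of $\Lambda_n=\sum_{i=1}^n\log(\tilde v_i/v_{i,1})$. This quantity is twice the Kullback--Leibler divergence between the working model $P_1$ and its own Vecchia approximation.

\begin{lemma}\label{lem:KL}
For any design in dimension $d\le3$, the sum in \eqref{eq:assump} is at most $C\eta_n$, and $\Delta_n\le C(\Lambda_n+\eta_n)$.
\end{lemma}

\begin{proof}
The difference $e_{i,1}-e_{i,0}$ is a linear function of $y_{(i-1)}$, so it is orthogonal to $e_{i,j}$ under $P_j$. By \eqref{eq:Q},
\begin{align*}
E_1(e_{i,1}-e_{i,0})^2+E_0(e_{i,1}-e_{i,0})^2
&=(E_1e_{i,0}^2-E_1e_{i,1}^2)+(E_0e_{i,1}^2-E_0e_{i,0}^2)\\
&\le Q(e_{i,0})+Q(e_{i,1}).
\end{align*}
Divide by $v_{i,1}$, noting that $v_{i,0}\le Cv_{i,1}$ as in \eqref{eq:r}. Lemma~\ref{lem:bessel}, applied to the two sequences $e_{i,j}/\sqrt{v_{i,j}}$, gives the first claim. Next, \eqref{eq:compare} and the identity $E_1(\tilde e_{i,1}-e_{i,1})^2=\tilde v_i-v_{i,1}$ give
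\[
E_0b_i^2\le C\{\tilde v_i-v_{i,1}+E_1(e_{i,1}-e_{i,0})^2\}.
\]
Divide by $\tilde v_i\ge v_{i,1}$, use $1-1/x\le\log x$, and sum over $i$.
\end{proof}

Consider the stationary sequence $\{y(i\delta):i\in\mathbb Z\}$ under $P_1$. Let $\rho_m\in(-1,1)$ be its partial autocorrelations. Let $A_m$ be its prediction error polynomial of order $m$, with $A_m(0)=1$, and let $\tau_m$ be the corresponding error variance. The Durbin--Levinson recursion \citep[Section~5.2]{BD91} gives
\begin{equation}\label{eq:DL}
\tau_m=\sigma_1^2\prod_{l=1}^m(1-\rho_l^2),\qquad A_m(1)=\prod_{l=1}^m(1-\rho_l).
\end{equation}
Put $\ell_m=-\log(1-\rho_m^2)\ge\rho_m^2$. We shall use the strong Szeg\H{o} theorem \citep[Chapter~6]{Simon05}: if the spectral density of the sequence is $e^G$, where $G$ is smooth and periodic with Fourier coefficients $G_l=(2\pi)^{-1}\int_{-\pi}^\pi G(\omega)e^{-\ii l\omega}d\omega$, then
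\begin{equation}\label{eq:szego}
\sum_{m\ge1}m\,\ell_m=\sum_{l\ge1}l\,|G_l|^2 .
\end{equation}

\begin{proposition}\label{prop:pacf}
For $n\ge3$, we have $\inf_m\tau_m\ge cn^{-2\nu}$ and $\sum_{m\ge1}m\,\ell_m\le C\log n$.
\end{proposition}

\begin{proof}
The spectral density of the sequence is the smooth, even, positive function
\[
e^{G(\omega)}=\frac1\delta\sum_{l\in\mathbb Z}f_1\Big(\frac{\omega+2\pi l}{\delta}\Big)
=c\,\delta^{2\nu}\sum_{l\in\mathbb Z}\{\phi_1^2\delta^2+(\omega+2\pi l)^2\}^{-\nu-1/2},\qquad|\omega|\le\pi .
\]
The term $l=0$ shows that $e^G\ge c\delta^{2\nu}$. Since $A_m(0)=1$, it follows that $\tau_m=\int_{-\pi}^\pi|A_m(e^{\ii\omega})|^2e^{G(\omega)}d\omega\ge c\delta^{2\nu}$.

Each term of the series has logarithmic derivative at most $C/(\delta+|\omega|)$ in absolute value, so the same bound holds for $G'$. As $G$ is even, for $x,x'\in[-\pi,\pi]$ we obtain
\[
|G(x)-G(x')|\le C|\log(p/q)|,\qquad\text{where }p=\delta+|x|,\quad q=\delta+|x'| .
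\]
Also $|e^{\ii x}-e^{\ii x'}|\ge(2/\pi)|p-q|$. Parseval's identity and the formula $\int_{-\pi}^\pi|e^{\ii lh}-1|^2|e^{\ii h}-1|^{-2}dh=2\pi|l|$ give the equality below, and the substitution $p=tq$ gives the first inequality:
\begin{align*}
\sum_{l\ge1}l\,|G_l|^2&=\frac1{8\pi^2}\int_{-\pi}^\pi\!\int_{-\pi}^\pi\frac{|G(x)-G(x')|^2}{|e^{\ii x}-e^{\ii x'}|^2}\,dx\,dx'\\
&\le C\int_\delta^{\pi+\delta}\frac{dq}{q}\int_0^\infty\frac{\log^2t}{(t-1)^2}\,dt\le C\log n .
\end{align*}
Now apply \eqref{eq:szego}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Since $\eta_n=1$ on the line, Lemma~\ref{lem:KL} proves \eqref{eq:assump}.

(a) We have $\tilde v_i=\tau_{\min(k,i-1)}$ and $v_{i,1}=\tau_{i-1}$. By \eqref{eq:DL} and Proposition~\ref{prop:pacf},
\[
\Lambda_n\le n\sum_{m>k}\ell_m\le\frac{Cn\log n}{k}=o(\sqrt n).
\]
Lemma~\ref{lem:KL} and Theorem~\ref{thm:array} give \eqref{eq:clt}.

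(b) Let $n$ be so large that $\epsilon\log n\ge1$. By the Cauchy--Schwarz inequality and Proposition~\ref{prop:pacf},
\[
\sum_{m\le k}|\rho_m|\le\Big(\sum_{m\ge1}m\rho_m^2\Big)^{1/2}(1+\log k)^{1/2}\le C_1\sqrt\epsilon\,\log n,
\]
where $C_1$ does not depend on $\epsilon$. Hence \eqref{eq:DL} gives
\[
A_k(1)=\frac{\tau_k}{\sigma_1^2}\prod_{m\le k}(1+\rho_m)^{-1}\ge\frac{\tau_k}{\sigma_1^2}\,n^{-C_1\sqrt\epsilon}.
\]
For $i>k$ we have $F_{\tilde z_i}(0)^2=A_k(1)^2/\tau_k\ge cn^{-2\nu-2C_1\sqrt\epsilon}$. Let $\lambda_n$ be the largest eigenvalue of the covariance matrix of $(\tilde z_1,\ldots,\tilde z_n)$ under $P_0$. Taking $j=0$ and $u=0$ in \eqref{eq:bessel} yields
\[
\lambda_n\ge c\,(n-k)\,n^{-2\nu-2C_1\sqrt\epsilon}.
\]
Choose $\epsilon_0\in(0,1)$ with $2\nu+2C_1\sqrt{\epsilon_0}<1/2$. Then $\lambda_n/\sqrt n\to\infty$ for $\epsilon<\epsilon_0$. Diagonalizing the covariance matrix, we can write $\sum_i\tilde z_i^2=\lambda_n\xi^2+W$, where $\xi$ is standard normal and independent of $W$. For every $M>0$,
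\[
P_0\Big(\Big|\sum_{i=1}^n\tilde z_i^2-n\Big|\le M\sqrt n\Big)\le\sup_{x\in\mathbb R}P_0\big(|\xi^2-x|\le M\sqrt n/\lambda_n\big)\longrightarrow0,
\]
because $\xi^2$ has a density. Since $\hat\sigma_n^2/\sigma_1^2=n^{-1}\sum_i\tilde z_i^2$, this proves (b).
\end{proof}

\section{Conclusions and Future Work}

The criterion of ZTB follows from the fact that a square-summable perturbation of the innovations changes their sum of squares by $o(\sqrt n)$ in mean. For $d\le3$ and arbitrary designs, Theorem~\ref{thm:array} and Lemma~\ref{lem:KL} reduce asymptotic normality to a single requirement on the working model: the Kullback--Leibler error of its Vecchia approximation should be $o(\sqrt n)$.

On the line with $k=n^\epsilon$, we have settled the case $\epsilon>1/2$ for every $\nu$, and the case of small $\epsilon$ for $\nu<1/4$. We have not determined the exact threshold as a function of $\nu$. Bounds on $\Lambda_n$ for the orderings used in two and three dimensions would also be useful, since they would give \eqref{eq:clt} directly.

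\end{document}
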